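\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{epigraph}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{observation}{Observation}
\newtheorem{corollary}{Corollary}
\newtheorem*{conjecture}{Meyniel's conjecture}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\law}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CopsR}{\textsc{Cops-and-Robber}}

\begin{document}

\title{Can the Cops Save a Logarithm?\\
Or Meyniel's Conjecture on Graphs of Small Diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\epigraph{\scriptsize Wisely and slow; they stumble that run fast.}{---{\sl\scriptsize William Shakespeare, Romeo and Juliet}}

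\begin{abstract}
\noindent
In the \CopsR{} game, a team of cops and a robber alternately move along the edges of a connected $n$-vertex graph. Meyniel conjectured that $\Oh(\sqrt n)$ cops can always force a capture. Erde recently proved that $\Oh(\sqrt n\log^2 n)$ cops suffice on graphs of bounded diameter and on expanders of bounded degree. We show that $\Oh(D^2\sqrt n(\log\log n)^3)$ cops suffice on every graph of diameter at most $D$. For fixed $D\geq 3$, this is optimal up to the power of $\log\log n$. The proof shows that a robber who evades one team of cops becomes partly predictable, and that a second team profits from this exponentially. By a different argument, we obtain the bound $\Oh(\sqrt{n\log n})$ for graphs of bounded degree and logarithmic diameter. Finally, we prove Meyniel's conjecture, with no extra factor, for vertex-transitive expanders of bounded degree. The conjecture for general graphs remains open.
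\end{abstract}

\section{Introduction}\label{sec:intro}

We study how much a team of agents on a graph gains from being allowed to move. In the rendezvous game of Fomin, Golovach, and Thilikos~\cite{FGT}, the team has to keep Romeo and Juliet apart. Motionless agents need a vertex cut, while moving agents can be far fewer. That game is modeled on the \CopsR{} game of Nowakowski and Winkler~\cite{NW} and Quilliot~\cite{Quilliot}, where the size of the gain is the central open question. Cops who wait at their posts until the robber comes next to them need a dominating set, and this can take half of the vertices. Moving cops are believed never to need more than about $\sqrt n$ members.

The rules are as follows. The game is played on a finite connected graph $G$. First $k$ cops are placed on vertices, and then the robber chooses a vertex. After that the two sides alternate, beginning with the cops. In a move, each agent of the moving side either crosses an edge or stays where he is. All positions are visible to both sides. The cops win if one of them ever shares a vertex with the robber. The least $k$ for which they can force this is the \emph{cop number} $c(G)$. The following conjecture was published by Frankl~\cite{Frankl} in 1987.

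\begin{conjecture}
Every connected $n$-vertex graph $G$ satisfies $c(G)=\Oh(\sqrt n)$.
\end{conjecture}

This bound would be best possible already for diameter three, because the incidence graphs of projective planes need $\Omega(\sqrt n)$ cops~\cite{AF,BB}.

\medskip
\noindent{\bf Our results.}
Erde~\cite{Erde} recently proved that a graph of diameter $D$ and maximum degree $\Delta$ satisfies
\[
c(G)=\Oh\bigl(D\sqrt n\,\ln n\,\ln(\Delta+1)\bigr).
\]
This gives $\Oh(\sqrt n\log^2n)$ both for bounded diameter and for expanders of bounded degree. He shows that one cop catches a random robber with probability $\Omega(n^{-1/2})$, and then adds cops one at a time until every walk of the robber is intercepted. The second step costs the logarithm of the number of walks. Part of this cost is a coupon collector effect: it takes about $\sqrt n\ln n$ independent random cops to cover the $\sqrt n$ exits of a single vertex. We give two ways to get below such logarithmic losses.

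Our first result (Theorem~\ref{thm:diam}) is that every graph of diameter at most $D$ satisfies
\[
c(G)=\Oh\bigl(D^2\sqrt n\,(\log\log n)^3\bigr).
\]
The proof uses two teams. The first team plays at random and is not expected to capture the robber. To evade it, however, the robber has to make moves that depend on its random choices. The second team knows these choices, so it learns something about the robber's next move in advance. We prove that $\gamma$ nats of such advance information per round multiply the capture probability of a cop by $e^{\gamma/2}$. Hence $\gamma=\Oh(\log\log n)$ pays for the whole counting argument.

We then turn to graphs of bounded degree. Here we let two independent copies of a random robber play against each other, each acting as a cop for the other. The product of their two winning chances is almost a supermartingale, and it becomes large when the copies collide. This gives $c(G)=\Oh(\sqrt{n\log n})$ for graphs of bounded degree and diameter $\Oh(\log n)$, a class that contains all expanders of bounded degree (Theorem~\ref{thm:logdiam}). For vertex-transitive expanders of bounded degree, we obtain the conjectured bound $c(G)=\Oh(\sqrt n)$ (Theorem~\ref{thm:transitive}). In particular, Meyniel's conjecture holds for every family of Cayley expanders of bounded degree.

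\medskip
\noindent{\bf Related work.}
The book~\cite{BN} and the survey~\cite{BB} describe the history of the conjecture. For a long time, the best general bound was $n2^{-(1-o(1))\sqrt{\log_2 n}}$, due to Lu and Peng~\cite{LP} and Scott and Sudakov~\cite{SS}. Erde~\cite{Erde} improved it to $\Oh(n^{3/4}\ln n)$, and he reports that Geneson independently obtained essentially the same bound. The conjecture is known for diameter two and for bipartite graphs of diameter three~\cite{LP,Wagner}, for random and random regular graphs~\cite{PW16,PW19}, and for abelian Cayley graphs~\cite{Bradshaw}. Earlier bounds for larger fixed diameter and for expanders are given in~\cite{HKM} and~\cite{BHMS}.

Our work is closest to~\cite{Erde}, and we use several of its ideas. These are the greedy argument of Observation~\ref{obs:greedy}, the cop who walks backwards along the predicted route of the robber, and the analysis of this cop by averaging mutual informations. The new ingredients of Section~\ref{sec:diam} are the gain from advance information, the short duration of the attacks, and the equilibrium argument that produces the advance information. Two successive teams were used for random graphs by Pra{\l}at and Wormald~\cite{PW16}. The selection of times in Claim~\ref{cl:fresh} is in the spirit of Pliss's lemma~\cite{Pliss}.

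On the algorithmic side, both \CopsR{}~\cite{Kinnersley} and the rendezvous game~\cite{GKV} are {\sf EXPTIME}-complete. The latter result confirmed a conjecture from~\cite{FGT}. The rendezvous game is also hard on graphs of bounded treewidth~\cite{MMTV}.

\medskip
\noindent{\bf Organization of the paper.}
Section~\ref{sec:prelim} fixes the notation and lists the tools we need. Section~\ref{sec:diam} treats graphs of bounded diameter, and Section~\ref{sec:degree} treats graphs of bounded degree. These two sections are independent of each other. Open problems are collected in Section~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

\noindent{\bf Graphs.}
Graphs are finite, simple, undirected and connected, and $n=|V(G)|$. The closed neighborhood of a vertex $v$ is $N_G[v]$, and $N_G[S]=\bigcup_{v\in S}N_G[v]$. A \emph{walk of length $L$} is a sequence $r=(r_1,\ldots,r_L)$ of vertices with $r_{s+1}\in N_G[r_s]$. We write $r_{\leq s}$ for $(r_1,\ldots,r_s)$, and use the same notation for other sequences. A \emph{random walk} is a random variable whose values are walks. Its distribution is arbitrary; in particular, it need not be a Markov chain.

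For $0<\varepsilon\leq1$, a graph $G$ is an \emph{$\varepsilon$-expander} if $|N_G[S]|\geq(1+\varepsilon)|S|$ whenever $|S|\leq n/2$. Balls in such a graph grow geometrically until they contain more than half of the vertices, so its diameter is $\Oh(\varepsilon^{-1}\log n)$. A graph is \emph{vertex-transitive} if any vertex can be mapped to any other by an automorphism.

\medskip
\noindent{\bf Information theory.}
All random variables take finitely many values. We write $\law(Z\mid U)$ for the conditional law of $Z$ given $U$. Entropy $H$, mutual information $I$ and Kullback--Leibler divergence $\KL$ are taken with natural logarithms. Besides the chain rule and the bounds $I(Z;U\mid U')\leq H(Z)\leq\ln m$ for a variable $Z$ with $m$ values, we use the following standard facts (see~\cite{CT}).
\begin{itemize}
\item[(I1)] If $\rho$ is supported on a set $S$, then $\KL(\rho\,\|\,\mu)\geq-\ln\mu(S)$.
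\item[(I2)] Applying the same Markov kernel to $\rho$ and $\mu$ does not increase $\KL(\rho\,\|\,\mu)$.
\item[(I3)] If the distribution $\mu$ is determined by $U$, then
\[
\E\,\KL\bigl(\law(Z\mid U,U')\,\|\,\mu\bigr)=\E\,\KL\bigl(\law(Z\mid U)\,\|\,\mu\bigr)+I(Z;U'\mid U).
\]
\end{itemize}
We also need the fixed point theorem of Kakutani~\cite{Kakutani}. Let $X\subseteq\mathbb{R}^m$ be nonempty, compact and convex, and let $\Psi$ assign a nonempty convex subset of $X$ to every point of $X$. If the graph of $\Psi$ is closed, then $x\in\Psi(x)$ for some $x\in X$.

\medskip
\noindent{\bf Cops and Robber.}
We divide the game into \emph{rounds}. In round $s$, the robber moves to a vertex $r_s$, and then the cops move. In round~$1$, the move of the robber is the choice of his initial vertex. If $c(G)>k$, then the robber has a deterministic strategy that evades $k$ cops forever.

A \emph{plan} for one cop consists of an initial vertex $C_0$ and of functions that determine his position $C_s\in N_G[C_{s-1}]$ at the end of round $s$ from $r_{\leq s}$. The plan \emph{hits} the walk $r$ if $C_s=r_s$ for some $s$. We often describe randomized plans, whose random choices are independent of the walk. By averaging, some deterministic plan is at least as likely to succeed as a randomized one.

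\begin{observation}[Erde~\cite{Erde}]\label{obs:greedy}
Let $G$ have maximum degree less than $d$. Suppose that every random walk of length $L$ is hit by some plan with probability at least $p>0$. Then $c(G)\leq1+(\ln n+L\ln d)/p$.
\end{observation}

\begin{proof}
There are at most $nd^L$ walks. Repeatedly take the uniform distribution on the walks that are not yet hit, and add a cop whose plan hits at least a $p$-fraction of them. After $k$ steps, at most $e^{-pk}nd^L$ walks remain. Once none remains, the robber is caught within $L$ rounds.
\end{proof}

\section{Graphs of bounded diameter}\label{sec:diam}

In this section, $G$ has $n\geq3$ vertices and diameter at most $D$. We fix a vertex $o$, called the \emph{base}, and put
\[
q=\lceil\log_2(\ln n+1)\rceil,\quad W=(q+2)D,\quad M=\lceil2W\ln n\rceil,\quad L=M+2W,
\]
and $\cT=\{W+1,\ldots,W+M\}$. Note that $W=\Oh(D\log\log n)$ and $L\leq5W\ln n$.

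We first consider one cop who plays against a random walk $R$ of length $L$ and receives extra information. In round $s$, after the move of the robber, the cop is told the value of a random variable $A_s$, called the \emph{announcement}. The announcements may be correlated with $R$ in any way. Let $F_s=(R_{\leq s},A_{\leq s})$, and let $F_0$ be constant. For $T\in\cT$, a \emph{$T$-raid} is a plan that may use $F_s$ in round $s$, stays at the base until the end of round $T-W$, and ends with round $T$. It \emph{succeeds} if $C_T=R_T$.

\begin{proposition}\label{prop:raid}
Let $p_T$ be the largest success probability of a $T$-raid, and let
\[
\gamma_T=I(R_{T+1};A_T\mid F_{T-1},R_T),\qquad \gamma=\frac1M\sum_{T\in\cT}\gamma_T.
\]
Then
\[
\frac1M\sum_{T\in\cT}p_T\geq\frac{e^{\gamma/2-1}}{\sqrt n}.
\]
\end{proposition}

The gain $e^{\gamma/2}$ comes from the last move. The cop only has to be next to the robber, and it does not matter whether the announcement rules out the edge between them.

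\begin{proof}
For $1\leq s\leq t\leq L$, put $a(s,t)=I(R_t;F_s\mid F_{s-1})$. By the chain rule,
\begin{equation}\label{eq:column}
\sum_{s=1}^t a(s,t)=H(R_t)\leq\ln n.
\end{equation}

We define a randomized $T$-raid for each $T\in\cT$ and $j\in\{0,\ldots,qD+1\}$. Let $s_1=T-\lfloor j/2\rfloor$ and $s_0=s_1-D$. For $s_0<s\leq T$, put
\[
t_s=\begin{cases}s_1+j&\text{if }s\leq s_1,\\ s_1+j-(s-s_1)&\text{if }s\geq s_1.\end{cases}
\]
Then $s_0>T-W$ and $t_s\leq L$. Moreover, $t_T=T$ for even $j$, and $t_T=T+1$ for odd $j$.

The cop enters round $s$ with a guess $Y_s$ of the vertex $R_{t_s}$. In round $s_0$, he draws $Y_{s_0+1}$ from $\law(R_{s_1+j}\mid F_{s_0})$. In round $s$ with $s_0<s<T$, he draws $Y_{s+1}$ from the law of $R_{t_{s+1}}$ given $F_s$ and the event $R_{t_s}=Y_s$. If this event has conditional probability zero, he puts $Y_{s+1}=Y_s$. Thus $Y_{s_0+1}=\cdots=Y_{s_1}$, and $Y_{s+1}\in N_G[Y_s]$ for all $s$.

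The cop uses the $D$ rounds $s_0,\ldots,s_1-1$ to walk from the base to $Y_{s_1}$. In round $s$ with $s_1\leq s<T$, he moves to $Y_{s+1}$. In round $T$, he moves to $R_T$ if $Y_T\in N_G[R_T]$. Put
\[
w(T,j)=\sum_{s=s_0+1}^Ta(s,t_s)-\begin{cases}0&\text{if $j$ is even},\\ \gamma_T&\text{if $j$ is odd}.\end{cases}
\]

\begin{claim}\label{cl:cost}
This raid succeeds with probability at least $e^{-w(T,j)}$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:cost}]
Let $\mu_s$ be the law of $Y_s$ given the whole walk and all announcements. It is determined by $F_{s-1}$. Put
\[
\Phi_s=\E\,\KL\bigl(\law(R_{t_s}\mid F_{s-1})\,\|\,\mu_s\bigr),
\]
so that $\Phi_{s_0+1}=0$. For $s<T$, (I3) gives
\[
\E\,\KL\bigl(\law(R_{t_s}\mid F_s)\,\|\,\mu_s\bigr)=\Phi_s+a(s,t_s).
\]
The kernel used in round $s$ maps $\law(R_{t_s}\mid F_s)$ to $\law(R_{t_{s+1}}\mid F_s)$, and it maps $\mu_s$ to $\mu_{s+1}$. By (I2), $\Phi_{s+1}\leq\Phi_s+a(s,t_s)$.

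In round $T$, we condition on $R_T$ but not on $A_T$. By (I3),
\[
\E\,\KL\bigl(\law(R_{t_T}\mid F_{T-1},R_T)\,\|\,\mu_T\bigr)=\Phi_T+I(R_{t_T};R_T\mid F_{T-1}).
\]
The last term equals $a(T,T)$ if $t_T=T$. By the chain rule, it equals $a(T,T+1)-\gamma_T$ if $t_T=T+1$. Hence the right-hand side is at most $w(T,j)$. The law $\law(R_{t_T}\mid F_{T-1},R_T)$ is supported on $N_G[R_T]$. So (I1) gives $\E[-\ln\mu_T(N_G[R_T])]\leq w(T,j)$. The success probability is at least $\E\,\mu_T(N_G[R_T])$, and the claim follows from Jensen's inequality.
\end{proof}

It remains to choose $j$. For $i\geq0$, let
\[
\alpha_i=\frac1M\sum_{s=1}^{L-i}a(s,s+i),\qquad S_i=\alpha_0+\cdots+\alpha_i,\qquad E_i=\ln n+1-S_i.
\]
By~\eqref{eq:column}, $S_i\leq(L/M)\ln n\leq\ln n+1$, so $E_i\geq0$.

In the sum defining $w(T,j)$, the difference $t_s-s$ takes each of the values $j+D-1,\ldots,j+1$ and $j,j-2,j-4,\ldots$ exactly once. Therefore,
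\[
\frac1M\sum_{T\in\cT}w(T,j)\leq\sum_{i=j+1}^{j+D-1}\alpha_i+\sum_{\substack{0\leq i\leq j\\ i\equiv j\ (\mathrm{mod}\ 2)}}\alpha_i-\begin{cases}0&\text{if $j$ is even},\\ \gamma&\text{if $j$ is odd}.\end{cases}
\]
Let $j\leq qD$ and $w_T=\frac12(w(T,j)+w(T,j+1))$. Exactly one of $j$ and $j+1$ is odd, so
\[
\frac1M\sum_{T\in\cT}w_T\leq\frac{S_j}2+(S_{j+D}-S_j)-\frac\gamma2=\frac{\ln n+1}2+\Bigl(\frac{E_j}2-E_{j+D}\Bigr)-\frac\gamma2.
\]
We can choose $j\in\{0,D,\ldots,qD\}$ with $E_j/2-E_{j+D}\leq1/2$. Indeed, if the first $q$ candidates fail, then $E_{qD}\leq2^{-q}E_0\leq1$, and $j=qD$ works. For this $j$, the average of $w_T$ is at most $\frac12\ln n+1-\gamma/2$. Claim~\ref{cl:cost} gives $p_T\geq e^{-w_T}$, and Jensen's inequality completes the proof.
\end{proof}

Next we show that a robber who evades one team makes useful announcements to another.

\begin{theorem}\label{thm:diam}
Every $n$-vertex graph $G$ of diameter at most $D$ satisfies
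\[
c(G)=\Oh\bigl(D^2\sqrt n\,(\log\log n)^3\bigr),
\]
where the implied constant is absolute.
\end{theorem}

\begin{proof}
Put
\[
\Gamma=4\ln\ln n+6,\qquad k_1=\lceil e\sqrt n\,(W\Gamma+1)\rceil,\qquad k_2=\lceil W\sqrt n\rceil.
\]
We show that $k=(W+D)k_1+k_2$ cops suffice. Since $k=\Oh(W^2\Gamma\sqrt n)$, this proves the theorem. Assume the contrary, and fix a deterministic strategy with which the robber evades $k$ cops. All cops start at the base, and we consider the first $L$ rounds.

The \emph{first team} has $(W+D)k_1$ cops and has a \emph{slot} $(T,i)$ for each $T\in\cT$ and $i\in\{1,\ldots,k_1\}$. We order its slots lexicographically. The slot $(T,i)$ is to be filled with a $T$-raid that uses no announcements. This raid is carried out by the cop numbered $(T\bmod(W+D),\,i)$, who then returns to the base along a fixed shortest path. He is back by the end of round $T+D$, in time for his next raid. Let $\xi_T$ be the list of raids in the slots $(T,1),\ldots,(T,k_1)$. For $T\notin\cT$, let $\xi_T$ be empty, and write $\xi$ for the whole sequence.

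The \emph{second team} has $k_2$ cops and one slot for each of them, in some fixed order. Such a slot is to be filled with a plan that starts at the base and may use both $R_{\leq s}$ and $\xi_{\leq s+W-1}$ in round $s$. This plan \emph{succeeds} if it hits the walk of the robber. Let $\zeta$ be the list of plans of the second team.

Each slot has finitely many admissible plans. Once all slots are filled, the strategy of the robber determines his walk $R$. The positions of the cops up to the end of round $s$ depend only on $R_{\leq s}$, $\xi_{\leq s+W-1}$ and $\zeta$. By induction on $s$,
\begin{equation}\label{eq:causal}
R_{\leq s+1}\text{ is a function of }\xi_{\leq s+W-1}\text{ and }\zeta.
\end{equation}

We fill the slots at random. Let $\sigma_a$ be the plan in slot $a$, and let $\sigma_{<a}$ be the list of plans in the earlier slots \emph{of the same team}. Put $\Omega_a=R_{\leq T}$ if $a=(T,i)$, and $\Omega_a=(R,\xi)$ if $a$ belongs to the second team. For any plan $\sigma$ admissible for $a$, whether or not it is actually played, $\Omega_a$ determines whether $\sigma$ succeeds on $R$.

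\begin{claim}\label{cl:equilibrium}
There is a distribution of $(\xi,\zeta)$ under which $\xi$ and $\zeta$ are independent and every slot $a$ satisfies
\[
I(\Omega_a;\sigma_a\mid\sigma_{<a})\geq\max_\sigma\Pr[\sigma\text{ succeeds on }R],
\]
where $\sigma$ ranges over the plans admissible for $a$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:equilibrium}]
A \emph{rule} $\kappa$ specifies a distribution $\kappa_{a,\eta}$ on the admissible plans for every slot $a$ and every possible value $\eta$ of $\sigma_{<a}$. The rules form a product of simplices. A rule generates $\xi$ and, independently, $\zeta$, one slot at a time. For an admissible plan $\sigma$, put
\[
f_{a,\eta}(\sigma,\kappa)=\Pr\nolimits_\kappa[\sigma_{<a}=\eta\text{ and }\sigma\text{ succeeds on }R].
\]
This is a polynomial in $\kappa$. Let $\Psi(\kappa)$ be the set of rules $\kappa'$ such that each $\kappa'_{a,\eta}$ is supported on the maximizers of $f_{a,\eta}(\cdot,\kappa)$. These sets are nonempty and convex, and the graph of $\Psi$ is closed. By Kakutani's theorem, there is a rule $\kappa\in\Psi(\kappa)$. We use this rule.

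Fix $a$ and a value $\eta$ of positive probability, and let
\[
p(\eta)=\max_\sigma\Pr[\sigma\text{ succeeds on }R\mid\sigma_{<a}=\eta].
\]
Every plan $\sigma$ in the support of $\kappa_{a,\eta}$ attains this maximum. However, the robber is never caught. So if we also condition on $\sigma_a=\sigma$, then $\Omega_a$ is supported on the values for which $\sigma$ fails. By (I1),
\[
\KL\bigl(\law(\Omega_a\mid\sigma_{<a}=\eta,\sigma_a=\sigma)\,\|\,\law(\Omega_a\mid\sigma_{<a}=\eta)\bigr)\geq-\ln(1-p(\eta))\geq p(\eta).
\]
Averaging gives $I(\Omega_a;\sigma_a\mid\sigma_{<a})\geq\E\,p(\sigma_{<a})$. The right-hand side is at least the success probability of any fixed plan.
\end{proof}

From now on we use the distribution from Claim~\ref{cl:equilibrium}. Put
\[
g(s,T)=I(R_{s+1};\xi_T\mid R_{\leq s},\xi_{<T}).
\]

\begin{claim}\label{cl:lag}
There is $\ell\in\{1,\ldots,W-1\}$ such that $\frac1M\sum_{s\in\cT}g(s,s+\ell)\geq\Gamma$.
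\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:lag}]
Let $p_T$ be the largest success probability of a $T$-raid without announcements. Claim~\ref{cl:equilibrium} and the chain rule over the slots $(T,1),\ldots,(T,k_1)$ give $I(R_{\leq T};\xi_T\mid\xi_{<T})\geq k_1p_T$. By Proposition~\ref{prop:raid} with constant announcements,
\[
\sum_{T\in\cT}I(R_{\leq T};\xi_T\mid\xi_{<T})\geq\frac{k_1M}{e\sqrt n}\geq M(W\Gamma+1).
\]
By~\eqref{eq:causal}, $R_{\leq T-W+1}$ is a function of $\xi_{<T}$ and $\zeta$. Since $\zeta$ is independent of $\xi$, we have $I(R_{\leq T-W+1};\xi_T\mid\xi_{<T})=0$. Hence, by the chain rule,
\[
I(R_{\leq T};\xi_T\mid\xi_{<T})=\sum_{s=T-W+1}^{T-1}g(s,T).
\]
For fixed $s$, we have $\sum_Tg(s,T)=I(R_{s+1};\xi\mid R_{\leq s})\leq\ln n$. So the terms with $s\leq W$ contribute at most $W\ln n\leq M$ in total. All other terms have $s\in\cT$. Therefore,
\[
\sum_{\ell=1}^{W-1}\sum_{s\in\cT}g(s,s+\ell)\geq MW\Gamma,
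\]
and the claim follows.
\end{proof}

Take $\ell$ from Claim~\ref{cl:lag}, and apply Proposition~\ref{prop:raid} with the announcements $A_s=\xi_{\leq s+\ell}$. Then $\gamma_s=g(s,s+\ell)$ for $s\in\cT$, so $\gamma\geq\Gamma$. Hence some raid succeeds with probability at least
\[
\frac{e^{\Gamma/2-1}}{\sqrt n}=\frac{e^2\ln^2n}{\sqrt n}.
\]
Because $\ell\leq W-1$, this raid, followed by standing still, is admissible for every slot of the second team. Claim~\ref{cl:equilibrium} and the chain rule now give
\[
I(R,\xi;\zeta)\geq k_2\cdot\frac{e^2\ln^2n}{\sqrt n}\geq e^2W\ln^2n.
\]
On the other hand, $\xi$ and $\zeta$ are independent, so
\[
I(R,\xi;\zeta)=I(R;\zeta\mid\xi)\leq H(R)\leq L\ln n\leq5W\ln^2n.
\]
Since $e^2>5$, this is a contradiction.
\end{proof}

\section{Graphs of bounded degree}\label{sec:degree}

In this section, we fix constants $d$ and $\lambda$. The graph $G$ has maximum degree less than $d$ and diameter $D\leq\lambda\ln n$. Note that $D\geq\log_dn$. Implied constants may depend on $d$ and $\lambda$, and we assume that $n$ is sufficiently large.

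By Observation~\ref{obs:greedy}, $\Oh(L)$ cops suffice if every random walk of length $L\geq\ln n$ can be hit with constant probability. We therefore consider much longer walks than in Section~\ref{sec:diam}. Let $M\geq\sqrt n$ be an integer, and put
\[
L=M+3D,\qquad\cI=\{2D+1,\ldots,2D+M\},\qquad\cJ=\{2D+1,\ldots,L-1\}.
\]
Let $R$ be a random walk of length $L$, and let $p$ be the largest probability with which a plan hits $R$. We write $\E_s$ for expectation conditioned on $R_{\leq s}$. For a function $f$ on $V(G)$, let $f^{\max}(y)$ and $f^{\min}(y)$ be its maximum and minimum on $N_G[y]$. We also write $x_+=\max\{x,0\}$.

Consider a cop who is at $y$ at the end of round $s$. Let $P_s(y)$ be his optimal probability, given $R_{\leq s}$, of being on the robber's vertex at the end of one of the rounds $s,\ldots,L$. Thus $P_s\colon V(G)\to[0,1]$ is a random function determined by $R_{\leq s}$. It has the following properties.
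\begin{itemize}
\item[(P1)] $P_s(R_s)=1$, and $\E\,P_s(y)\leq p$ for every vertex $y$.
\item[(P2)] $P_s\geq\E_sP_{s+1}^{\max}$ for $s<L$.
\item[(P3)] $P_s(y)\geq\E_sP_{s+D}(y')$ for all vertices $y,y'$ and $s\leq L-D$.
\end{itemize}
The inequality in (P1) holds because the cop may wait at $y$ from the start. Property (P2) holds because he moves after seeing $R_{s+1}$. Property (P3) holds because he may walk from $y$ to $y'$.

We measure $P_s$ from a reference level $m_s$. It is either the \emph{minimum} of $P_s$ for all $s$, or the \emph{median} of $P_s$ for all $s$. By the median we mean the $\lceil n/2\rceil$-th smallest of the $n$ values. In both cases $m_s$ is at least the minimum and at most twice the average of $P_s$, so $\E\,m_s\leq2p$. Put
\[
u_s=(P_s-m_s)_+,\quad w_s=(m_s-P_s)_+,\quad\phi_s=(m_s-\E_sm_{s+1})_+,\quad b_s=\phi_s+\E_sw_{s+1}^{\min}.
\]
Here $\phi_s$ is a number, while $u_s$, $w_s$ and $b_s$ are functions on $V(G)$. We have $P_{s+1}^{\max}=m_{s+1}+u_{s+1}^{\max}-w_{s+1}^{\min}$, so (P2) gives $\E_su_{s+1}^{\max}+w_s\leq u_s+b_s$. Since $u_s$ and $w_s$ have disjoint supports, it follows that
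\begin{equation}\label{eq:step}
\E_su_{s+1}^{\max}\leq u_s+b_s\qquad\text{and}\qquad w_s\leq b_s.
\end{equation}

Let $R'$ be an independent copy of $R$, and mark the quantities defined from $R'$ by a prime. Thus $u_s(R'_t)$ measures the advantage of a cop who stands on $R'_t$ and chases $R$, while $u'_t(R_s)$ refers to the opposite roles. Put
\[
\mathcal A=\sum_{t\in\cJ}\E\,u'_t(R_{2D+1}),\qquad
\mathcal B=\sum_{s,t\in\cJ}\E\bigl[b_s(R'_t)\bigl(u'_t(R_s)+b'_t(R_s)\bigr)\bigr].
\]

\begin{proposition}\label{prop:copies}
There is a constant $C=C(d,\lambda)$ such that $p\geq1/C$ or $M^2/n\leq C(\mathcal A+\mathcal B)$.
\end{proposition}

\begin{proof}
We count collisions of $R$ and $R'$. A predictable robber may produce long runs of collisions, so we first select times at which he is not predictable.

Choose a constant $K\geq1$ such that $4j^4\leq e^{j/(16\lambda)}$ for all $j>\sqrt K$. Put $\eta=1/(160\lambda\ln(2d))$. We assume that $p<\min\{1/4,\eta/32\}$, as otherwise we are done. A time $t>D$ is \emph{fresh} for a walk $r$ of positive probability if
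\[
\Pr[R_t=r_t\mid R_{t-j}=r_{t-j}]\leq K/j^2\qquad\text{for all }j\in\{1,\ldots,D\}.
\]

\begin{claim}\label{cl:fresh}
The expected number of times in $\cI$ that are fresh for $R$ is at least $\eta M$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:fresh}]
Take $\lfloor M/(2D)\rfloor\geq M/(4D)$ disjoint blocks of $2D$ consecutive times in $\cI$. A randomized cop makes an independent attempt in each block.

Let $t_1$ be the last time of a block. The cop picks $t_0$ uniformly among its first $D$ times. In round $t_0$, he generates a random chain of pairs (time, vertex) that starts at $(t_0,R_{t_0})$. From a pair $(t,x)$, the chain continues as follows.
\begin{itemize}
\item With probability $1/2$, it goes to $(t+1,x')$, where $x'$ is uniform in $N_G[x]$.
\item For each $j\in\{1,\ldots,D\}$, with probability $1/(4j^2)$ it goes to $(t+j,x')$, where $x'$ is drawn from $\law(R_{t+j}\mid R_t=x)$.
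\end{itemize}
It stops with the remaining probability, and also if the chosen step is undefined or passes $t_1$. If the chain contains a pair $(t_1,x)$, the cop walks to $x$ and waits there until round $t_1$. He has enough time, because $t_0\leq t_1-D$.

Fix a walk $r$ with at most $20\eta D$ fresh times in the block. Start at $t=t_1$, and go back in time while $t>t_1-D$. If $t$ is fresh, go to $t-1$. Otherwise, jump to $t-j$, where $j$ witnesses that $t$ is not fresh; necessarily $j>\sqrt K$. This process ends at one of the first $D$ times of the block, and the lengths of the jumps add up to at most $2D$. The cop picks this time as $t_0$ and retraces the process along $r$ with probability at least
\[
\frac1D\,(2d)^{-20\eta D}\prod_{\text{jumps}}\frac1{4j^4}\geq\frac1D\,(2d)^{-20\eta D}e^{-D/(8\lambda)}\geq\frac{n^{-1/4}}D.
\]
In this case he hits $r$ in round $t_1$.

Suppose that the claim fails. By Markov's inequality, with probability at least $1/2$, the walk $R$ has at most $2\eta M$ fresh times in $\cI$. Then at most $M/(10D)$ blocks contain more than $20\eta D$ fresh times, and at least $M/(8D)$ blocks do not. Since $M\geq\sqrt n$, the cop hits such a walk with probability at least $1-\exp(-n^{1/4}/(8D^2))\geq1/2$. Hence $p\geq1/4$, a contradiction.
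\end{proof}

Let $\mu(v)=\frac1M\sum_{s\in\cI}\Pr[R_s=v]$, which is a probability distribution on $V(G)$. A time $s\in\cI$ is \emph{good} for $R$ if it is fresh, $m_s\leq1/4$, and $\mu(R_s)\geq\eta/(4n)$. This is determined by $R_{\leq s}$. The expected number of times in $\cI$ that violate the second condition is at most $8pM\leq\eta M/4$. For the third condition, it is at most $\eta M/4$ as well. By Claim~\ref{cl:fresh}, the expected number of good times is at least $\eta M/2$.

A pair $(s,t)\in\cI^2$ is a \emph{meeting} if $R_s=R'_t$, the time $s$ is good for $R$, and the time $t$ is good for $R'$. A \emph{diagonal} is a set of pairs with a fixed value of $t-s$. We cut each diagonal of $\cI^2$ into \emph{segments} of $D$ consecutive pairs, the last of which may be shorter. Let $Q$ be the number of segments that contain a meeting.

\begin{claim}\label{cl:many}
$\E\,Q=\Omega(M^2/n)$.
\end{claim}

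\begin{proof}[Proof of Claim~\ref{cl:many}]
Put $\omega(s,t)=1/(n\mu(R_s))$ if $(s,t)$ is a meeting, and $\omega(s,t)=0$ otherwise. Then $\omega\leq4/\eta$. For a segment $B$, let $\omega(B)$ be the sum of $\omega$ over $B$. All sums over $v$ below range over the support of $\mu$.

Let $h(v)$ be the expected number of good times $s$ with $R_s=v$. By the Cauchy--Schwarz inequality,
\[
\sum_B\E\,\omega(B)=\sum_v\frac{h(v)^2}{n\mu(v)}\geq\frac1n\Bigl(\sum_vh(v)\Bigr)^2\geq\frac{\eta^2M^2}{4n}.
\]

For the second moment, put
\[
z(s,t)=\sum_v\frac{\Pr[R_s=v]\Pr[R'_t=v]}{n\mu(v)}.
\]
Then $\E\,\omega(s,t)\leq z(s,t)$ and $\sum_{s,t\in\cI}z(s,t)=M^2/n$. For $1\leq j\leq D$ and $s+j\in\cI$, the definition of freshness gives
\[
\Pr[R_s=v,\ R_{s+j}=v',\ s+j\text{ is fresh}]\leq\frac K{j^2}\Pr[R_s=v].
\]
Multiply this by $\Pr[R'_t=v,\ R'_{t+j}=v']/(n\mu(v))$, and sum over $v$ and $v'$. We obtain
\[
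\E\bigl[\omega(s,t)\,\omega(s+j,t+j)\bigr]\leq\frac4\eta\cdot\frac K{j^2}\,z(s,t)
\]
whenever both pairs lie in one segment. Hence
\[
\sum_B\E\,\omega(B)^2\leq\frac4\eta(1+4K)\frac{M^2}n.
\]
By the Cauchy--Schwarz inequality, $\bigl(\sum_B\E\,\omega(B)\bigr)^2\leq\E\,Q\cdot\sum_B\E\,\omega(B)^2$, and the claim follows.
\end{proof}

\begin{claim}\label{cl:few}
$\E\,Q\leq13(\mathcal A+\mathcal B)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:few}]
Let $\cH_{s,t}=(R_{\leq s},R'_{\leq t})$ and $Z_{s,t}=u_s(R'_t)\,u'_t(R_s)$. Since $R$ and $R'$ are walks,
\[
Z_{s+1,t+1}\leq u_{s+1}^{\max}(R'_t)\cdot(u'_{t+1})^{\max}(R_s).
\]
Given $\cH_{s,t}$, the first factor depends only on $R_{s+1}$ and the second only on $R'_{t+1}$. So they are conditionally independent, and~\eqref{eq:step} gives
\[
\E[Z_{s+1,t+1}\mid\cH_{s,t}]\leq Z_{s,t}+e_{s,t},
\]
where
\[
e_{s,t}=b_s(R'_t)\,u'_t(R_s)+u_s(R'_t)\,b'_t(R_s)+b_s(R'_t)\,b'_t(R_s)\geq0.
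\]
Let $\delta_{s,t}=Z_{s,t}+e_{s,t}-\E[Z_{s+1,t+1}\mid\cH_{s,t}]\geq0$.

We sum the expectations of $\delta_{s,t}$ along each diagonal of $\cJ^2$. The terms $Z$ telescope, and they are nonnegative. The first pair of a diagonal has a coordinate equal to $2D+1$, and $Z_{2D+1,t}\leq u'_t(R_{2D+1})$. Using the symmetry between $R$ and $R'$, we obtain
\begin{equation}\label{eq:budget}
\sum_{s,t\in\cJ}\E\,\delta_{s,t}\leq2\mathcal A+2\mathcal B.
\end{equation}

Now suppose that $(s,t)$ is a meeting; this event is determined by $\cH_{s,t}$. By (P1), both factors of $Z_{s,t}$ are at least $3/4$. On the other hand, $R'_{t+D}$ is independent of $R$ given $\cH_{s,t}$. So (P3) yields
\[
\E[Z_{s+D,t+D}\mid\cH_{s,t}]\leq\E[P_{s+D}(R'_{t+D})\mid\cH_{s,t}]\leq\min_yP_s(y)\leq m_s\leq\frac14.
\]
It follows that
\[
\E\Bigl[\,\sum_{i=0}^{D-1}\delta_{s+i,t+i}\Bigm|\cH_{s,t}\Bigr]\geq\frac9{16}-\frac14=\frac5{16}.
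\]
We apply this to the first meeting of each segment. The event that $(s,t)$ is the first meeting of its segment is also determined by $\cH_{s,t}$. Each pair of $\cJ^2$ is used by at most two segments. By~\eqref{eq:budget}, $\frac5{16}\E\,Q\leq4(\mathcal A+\mathcal B)$.
\end{proof}

The proposition follows from Claims~\ref{cl:many} and~\ref{cl:few}.
\end{proof}

The first application measures $P_s$ from its minimum.

\begin{theorem}\label{thm:logdiam}
For fixed $\Delta$ and $\lambda$, every $n$-vertex graph $G$ of maximum degree at most $\Delta$ and diameter at most $\lambda\ln n$ satisfies $c(G)=\Oh(\sqrt{n\log n})$.
\end{theorem}

\begin{proof}
Let $M=\lceil\sqrt{nD}\rceil$, and let $R$ be any random walk of length $L$. Take $m_s$ to be the minimum of $P_s$. Then $w_s=0$, and (P2) gives $m_s\geq\E_sm_{s+1}$. So $b_s$ is the constant function $m_s-\E_sm_{s+1}$, and $\sum_{s\in\cJ}\E\,b_s\leq p$ by (P1).

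By (P3), every vertex $y$ and every $t\in\cJ$ satisfy
\[
\E\,u_t(y)\leq\E\,m_{t-D}-\E\,m_t.
\]
The right-hand side does not depend on $y$, and its sum over $t\in\cJ$ is at most $Dp$. Since $R$ and $R'$ are independent, we get $\mathcal A\leq Dp$ and $\mathcal B\leq p(Dp+p)\leq2Dp$.

By Proposition~\ref{prop:copies}, $p\geq1/C$ or $D\leq3CDp$. In both cases $p\geq1/(3C)$. Observation~\ref{obs:greedy} now gives $c(G)=\Oh(L)=\Oh(\sqrt{n\log n})$.
\end{proof}

The factor $D$ in the last proof is the price of walking from the worst vertex to a useful one. In an expander, the function $P_s$ is concentrated around its median, and this lets us avoid that price. Let $\|f\|_\theta=\bigl(\frac1n\sum_y|f(y)|^\theta\bigr)^{1/\theta}$.

\begin{observation}\label{obs:norms}
Let $G$ be an $\varepsilon$-expander, let $\theta\geq1$, and let $f\geq0$ be a function that is nonzero on at most $n/2$ vertices. Then
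\[
\|f^{\max}\|_\theta^\theta\geq(1+\varepsilon)\|f\|_\theta^\theta\qquad\text{and}\qquad\|f^{\min}\|_\theta^\theta\leq\frac{\|f\|_\theta^\theta}{1+\varepsilon}.
\]
\end{observation}

\begin{proof}
For $x\geq0$, we have $\{f^{\max}>x\}=N_G[\{f>x\}]$ and $N_G[\{f^{\min}>x\}]\subseteq\{f>x\}$. The sets $\{f>x\}$ and $\{f^{\min}>x\}$ have at most $n/2$ vertices. Apply expansion to them, and integrate against $\theta x^{\theta-1}\,dx$.
\end{proof}

\begin{theorem}\label{thm:transitive}
For fixed $\Delta$ and $\varepsilon$, every $n$-vertex vertex-transitive $\varepsilon$-expander $G$ of degree at most $\Delta$ satisfies $c(G)=\Oh(\sqrt n)$.
\end{theorem}

\begin{proof}
We take $d=\Delta+1$, a suitable $\lambda=\Oh(1/\varepsilon)$, and $M=\lceil\sqrt n\rceil$. Implied constants may depend on $\Delta$ and $\varepsilon$. By Observation~\ref{obs:greedy}, it suffices to show that $p=\Omega(1)$ for every random walk $R$ of length $L$.

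Let $\alpha$ be a uniformly random automorphism of $G$, independent of everything else. Suppose that a plan hits $\alpha R$ with some probability. Then, for a suitable fixed $\alpha$, its image under $\alpha^{-1}$ hits $R$ with at least this probability. So we may assume that the law of $R$ is invariant under automorphisms.

Take $m_s$ to be the median of $P_s$. Then Observation~\ref{obs:norms} applies to $u_s$ and $w_s$. Choose $\theta\in(1,2]$ with $d^{\theta-1}<1+\varepsilon$. Put
\[
\theta^*=\frac\theta{\theta-1}\geq\theta,\qquad\rho=\Bigl(\frac{d^{\theta-1}}{1+\varepsilon}\Bigr)^{1/\theta}<1.
\]

\begin{claim}\label{cl:below}
$\sum_{s=2}^{L-1}\E\|b_s\|_{\theta^*}=\Oh(p)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:below}]
Let $\bar P_s$ be the average of $P_s$ over the vertices. We have
\[
P_s^{\max}-P_s=(u_s^{\max}-u_s)+(w_s-w_s^{\min}).
\]
Average (P2) over the vertices, and use Observation~\ref{obs:norms} with exponent~$1$. This gives
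\[
\bar P_s\geq\E_s\Bigl[\bar P_{s+1}+\frac\varepsilon2\|P_{s+1}-m_{s+1}\|_1\Bigr].
\]
Since $\E\,\bar P_1\leq p$, it follows that $\sum_{s=2}^L\E|\bar P_s-m_s|\leq2p/\varepsilon$. It also follows that $\bar P_s\geq\E_s\bar P_{s+1}$, and therefore
\[
\phi_s\leq(\bar P_s-\E_s\bar P_{s+1})+|\bar P_s-m_s|+\E_s|\bar P_{s+1}-m_{s+1}|.
\]
Thus $\sum_{s=2}^{L-1}\E\,\phi_s\leq p+4p/\varepsilon$.

By the triangle inequality and Observation~\ref{obs:norms},
\[
\E\|b_s\|_{\theta^*}\leq\E\,\phi_s+(1+\varepsilon)^{-1/\theta^*}\,\E\|w_{s+1}\|_{\theta^*}.
\]
For $s+1<L$, we have $w_{s+1}\leq b_{s+1}$ by~\eqref{eq:step}. Also $w_L=0$, because $P_L$ is nonzero on only one vertex. Summing over $s$ proves the claim.
\end{proof}

\begin{claim}\label{cl:above}
$\sum_{t\in\cJ}\E\|u_t\|_\theta=\Oh(p+\rho^D)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:above}]
Nonnegative functions $f_1,\ldots,f_d$ satisfy
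\[
\sum_i\|f_i\|_\theta\leq d^{1-1/\theta}\Bigl(\sum_i\|f_i\|_\theta^\theta\Bigr)^{1/\theta}\leq d^{1-1/\theta}\Bigl\|\sum_if_i\Bigr\|_\theta.
\]
Given $R_{\leq s}$, the robber has at most $d$ possible moves. Hence
\[
\E_s\|u_{s+1}^{\max}\|_\theta\leq d^{1-1/\theta}\,\|\E_su_{s+1}^{\max}\|_\theta.
\]
Together with Observation~\ref{obs:norms} and~\eqref{eq:step}, this gives
\[
\E_s\|u_{s+1}\|_\theta\leq\rho\bigl(\|u_s\|_\theta+\|b_s\|_{\theta^*}\bigr).
\]
Since $\|u_2\|_\theta\leq1$, iteration yields
\[
\E\|u_t\|_\theta\leq\rho^{t-2}+\sum_{s=2}^{t-1}\rho^{t-s}\,\E\|b_s\|_{\theta^*}.
\]
Sum this over $t\in\cJ$, and apply Claim~\ref{cl:below}.
\end{proof}

By invariance, $R_{2D+1}$ is a uniformly random vertex. Hence $\mathcal A=\sum_{t\in\cJ}\E\|u_t\|_1=\Oh(p+\rho^D)$.

To bound $\mathcal B$, replace $R'$ by $\alpha R'$. This does not change the joint law of the two walks. By invariance, it replaces $u'_t$ and $b'_t$ by $u'_t\circ\alpha^{-1}$ and $b'_t\circ\alpha^{-1}$. For fixed $R$ and $R'$, each of the vertices $\alpha R'_t$ and $\alpha^{-1}R_s$ is uniformly distributed. H\"older's inequality gives
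\[
\E_\alpha\bigl[b_s(\alpha R'_t)\cdot(u'_t+b'_t)(\alpha^{-1}R_s)\bigr]\leq\|b_s\|_{\theta^*}\bigl(\|u'_t\|_\theta+\|b'_t\|_{\theta^*}\bigr).
\]
The two factors on the right are independent. By Claims~\ref{cl:below} and~\ref{cl:above}, $\mathcal B=\Oh(p(p+\rho^D))$.

Since $M^2\geq n$, Proposition~\ref{prop:copies} shows that $p+\rho^D=\Omega(1)$. Finally, $D\geq\log_dn$, so $\rho^D\to0$ as $n\to\infty$. Hence $p=\Omega(1)$.
\end{proof}

Cayley graphs are vertex-transitive, so we obtain the following consequence. It applies, for example, to the Ramanujan graphs of Lubotzky, Phillips, and Sarnak~\cite{LPS} of any fixed degree.

\begin{corollary}\label{cor:cayley}
For fixed $\Delta$ and $\varepsilon$, Meyniel's conjecture holds for all Cayley graphs of degree at most $\Delta$ that are $\varepsilon$-expanders.
\end{corollary}

\section{Conclusion}\label{sec:concl}

We proved Meyniel's conjecture up to a factor $(\log\log n)^3$ for graphs of bounded diameter, and exactly for vertex-transitive expanders of bounded degree. We did not prove the conjecture in general, and our bounds do not settle it even for diameter three. In Theorem~\ref{thm:diam}, one factor $\log\log n$ comes from the number of raids in progress at the same time. A second comes from not knowing when the robber reacts to a raid. The third is the amount of information needed by the second team. More teams may reduce the third factor, but the first seems to need a new idea. Is $c(G)=\Oh(\sqrt n)$ for all graphs of diameter three?

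In Theorem~\ref{thm:transitive}, symmetry is used only to estimate $\mathcal A$ and $\mathcal B$. Without it, the robber may favor a small set of vertices on which $P_s$ is far from its median. Does the conjecture hold for all expanders of bounded degree? We also do not know whether any family of graphs of bounded degree needs $\Omega(\sqrt n)$ cops.

Finally, Proposition~\ref{prop:raid} relies on a cop who traverses edges in the direction opposite to the robber. Does advance information give a similar gain in strongly connected digraphs? One can also ask whether it helps in games where the team must hold the opponent back from the first move on, such as the rendezvous game of~\cite{FGT}.

\end{document}
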